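\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lo}{{\prec}}
\newcommand{\ro}{{\succ}}
\newcommand{\la}{{\sqsubset}}
\newcommand{\ra}{{\sqsupset}}
\newcommand{\cm}{\mathbin{\#}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\WM}{\mathrm{WM}}
\newcommand{\Key}{\Sigma_{\mathrm{key}}}
\newcommand{\Val}{\Sigma_{\mathrm{val}}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\nul}{\mathtt{null}}
\newcommand{\tru}{\mathtt{true}}
\newcommand{\fls}{\mathtt{false}}
\newcommand{\child}{\mathtt{child}}
\newcommand{\num}[1]{\langle #1\rangle}

\title{Validating Streaming JSON Documents\\ in Linear Time and Optimal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{JSON Validation in Linear Time and Optimal Memory}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bruy\`ere, P\'erez, and Staquet showed that a visibly pushdown automaton
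(VPA) for one fixed order of the keys can be used to validate streaming JSON
documents whose keys come in any order. With $n$ states and $k$ keys, their
time bound per symbol is exponential in $k$. We give an algorithm that, after
a polynomial preprocessing of the same automaton, spends constant time per
symbol and uses $O(\min\{k\log n,\ n\log\log k,\ n\log n\})$ bits per level of
nesting. We prove that this amount of memory is optimal for all $n$ and $k$,
even for randomized algorithms. For arbitrary VPAs and without any fixed order,
we obtain polynomial time and a tight bound of $\Theta(n^2)$ bits per level.
We also construct the fixed-order automaton directly from the schema, with a
worst-case optimal number of states.
\end{abstract}

\section{Introduction}

JSON documents are built from arrays, whose elements are ordered, and objects,
whose key-value pairs are not. A JSON schema describes a set of such documents.
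When a document is large or arrives over a network, one would like to
\emph{validate} it against the schema in a single pass and without storing it.

For XML, this problem has long been studied with
automata~\cite{SV02}, in particular with \emph{visibly pushdown automata}
(VPAs)~\cite{KMV07}. Relying on the formalization of~\cite{PRSUV16},
Bruy\`ere, P\'erez, and Staquet~\cite{BPS23} brought this approach to JSON.
They proved that every schema has an equivalent VPA, without bounding its size.
As accepting all orders of the keys can be exponentially more expensive than
accepting one, their validator starts from a single entry VPA (1-SEVPA) for a
\emph{fixed} order. If this automaton has $n$ states, $|\delta|$ transitions,
and $k$ keys, they validate a document $J$ of depth $d$, with keys in any
order, in time and memory
\[
  O\big(|J|\,(n^4+n^k k^{k+1})\big)
  \quad\text{and}\quad
  O\big(|\delta|+n^2k+d\,(n^2+k)\big).
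\]

Later work obtained faster validators in experiments by changing the automaton
model: Le Glaunec, Li, and Mamouras~\cite{LLM} use pushdown automata
specialized for JSON schemas, and Dubrulle~\cite{Dub25} uses systems of mutually
recursive automata (see also~\cite{DBPS26}). Related questions arise for
unordered trees. A streaming validator for a restricted class of unordered XML
schemas is given in~\cite{BCS13}, and automata reading the children of a node
in a fixed order are studied in~\cite{BHNT14}. Closest to our techniques,
Amarilli, Labb\'e, and Paperman~\cite{ALP26} test membership in a regular
language when the letters arrive out of order, in constant time per letter and
linear space. In their setting the language is fixed and each position arrives
exactly once. In ours the automaton is part of the input, objects are nested,
and keys may be missing or repeated. To our knowledge, the optimal cost of the
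problem of~\cite{BPS23} was not known.

\paragraph{Contributions.}
We write $\log x$ for $\max\{1,\log_2x\}$ and we let
\[
  M(n,k)=\min\{\,k\log n,\ \ n\log\log k,\ \ n\log n\,\}.
\]
Our main result is that the problem can be solved, simultaneously, in constant
time per symbol and with $O(d\,M(n,k))$ bits of working memory, besides the
current symbol (Theorem~\ref{thm:main}). The total time is
$O(|J|+\min\{n,k\})$. The memory bound is optimal for all $k\ge1$, $d\ge2$,
and large enough $n$ (Theorem~\ref{thm:lower}). This lower bound holds for
every streaming validator, whatever representation of the schema it uses. For
instance, with as many keys as states, the optimal memory is
$\Theta(d\,n\log\log n)$ bits.

We complete this picture in four ways. First, we sharpen the existence theorem
of~\cite{BPS23} into a direct construction of a fixed-order 1-SEVPA of
worst-case optimal size, Boolean operations included
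(Theorem~\ref{thm:construct}). Such a construction is left open
in~\cite{BPS23}. Second, we show that accepting all key orders costs
$2^{\Theta(M(n,k))}$ states in the worst case (Corollary~\ref{cor:blowup}).
Third, our algorithm has some work left after the last symbol, and we show
that this cannot be avoided (Proposition~\ref{prop:delay}). Finally, we drop
determinism, the single entry, and the fixed order: the time remains
polynomial and the optimal memory becomes $\Theta(dn^2)$
(Theorem~\ref{thm:general}).

\paragraph{Structure of the paper.}
Section~\ref{sec:vpa} recalls VPAs. Section~\ref{sec:json} recalls JSON schemas
and translates them into 1-SEVPAs. The validation algorithm is presented in
Section~\ref{sec:validation} and the lower bounds in Section~\ref{sec:lower}.
Section~\ref{sec:general} deals with arbitrary VPAs.

\section{Visibly Pushdown Languages}\label{sec:vpa}

\subsection{Preliminaries}

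We use an alphabet partitioned into \emph{call} symbols $\Sigma_c$,
\emph{return} symbols $\{\bar c\mid c\in\Sigma_c\}$, and \emph{internal}
symbols $\Sigma_i$. A \emph{block} is an internal symbol or a word $cu\bar c$
where $c\in\Sigma_c$ and $u$ is a possibly empty concatenation of blocks. The
concatenations of blocks form the set $\WM$ of \emph{well-matched} words. The
\emph{depth} of a word is the largest excess of calls over returns in one of
its prefixes. In complexity bounds we take it to be at least $1$.

A VPA~\cite{AM04} has a finite set $Q$ of states, some initial and some final,
and a set $\delta$ of transitions of three kinds. A transition $(p,c,q,\gamma)$
reads a call and pushes $\gamma$, a transition $(p,\bar c,\gamma,q)$ reads a
return and pops $\gamma$, and a transition $(p,a,q)$ reads an internal symbol
and ignores the stack. Its language $L(\A)$ is the set of well-matched words
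labeling a run from an initial state to a final state.

Algorithms run on a word RAM whose words have logarithmic length in the size of
the automaton, of the alphabet, and in the depth of the input. Small integers
are packed into words, and the working memory is measured in bits.

\subsection{Single Entry Automata}

A \emph{1-SEVPA}~\cite{AKMV05,Isb15} is a complete deterministic VPA, with
initial state $q_0$, whose call transitions are all of the form
$(p,c,q_0,(p,c))$. We write $\delta(p,u)$ for the state reached from $p$ by
$u\in\WM$. The \emph{type} of an internal symbol is this symbol, and the type
of a block $cu\bar c$ is $(c,\delta(q_0,u))$. The effect of a block on a state
$p$ depends only on its type $\tau$. We denote it by $\delta(p,\tau)$; it is
given by one lookup in the transition table. We always discard the states that
are not of the form $\delta(q_0,u)$, so that every type is the type of a block.

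A \emph{context} is a pair $(x,y)$ with $x\in(\WM\cdot\Sigma_c)^*$ and
$xy\in\WM$. Two words $u,u'\in\WM$ are \emph{equivalent} for a language $L$ if
$xuy\in L\Leftrightarrow xu'y\in L$ for all contexts. If $L$ is accepted by a
VPA, the minimal number of states of a 1-SEVPA for $L$ is the number of
equivalence classes~\cite{AKMV05,Isb15}.

Consider the graph on $Q$ with the edges $p\to\delta(p,\tau)$ for all types
$\tau$, and $q\to\delta(p,(c,q))$ for all $p$ and $c$. A state is \emph{live}
if it can reach a final state in this graph.

\begin{lemma}\label{lem:live}
For $u\in\WM$, the state $\delta(q_0,u)$ is live if and only if
$xuy\in L(\A)$ for some context $(x,y)$.
\end{lemma}
\begin{proof}
The edges describe the effect on $\delta(q_0,u)$ of two operations: appending
a block to $u$, and replacing $u$ by $u'cu\bar c$ with $u'\in\WM$. The words
obtained from $u$ by iterating them are exactly the words $xuy$.
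\qed\end{proof}

\section{JSON Format}\label{sec:json}

\subsection{Abstract JSON Documents and Schemas}

We adopt the abstraction of~\cite{BPS23}. The calls are $\lo$ and $\la$, with
returns $\ro$ and $\ra$. The internal symbols are the comma $\#$, a set $\Key$
of $k\ge1$ keys, and a set $\Val$ of six \emph{primitive values}, including
$\tru$, $\fls$, and $\nul$. A \emph{value} is a primitive value, an
\emph{array} $\la v_1\cm\cdots\cm v_m\ra$, or an \emph{object}
$\lo a_1v_1\cm\cdots\cm a_mv_m\ro$, where $m\ge0$, the $v_i$ are values, and
the $a_i$ are pairwise distinct keys. A \emph{document} is an object.

A \emph{schema} $\G$ is a finite grammar with an axiom and with productions
$S::=e$, where $e$ is one of the following:
\begin{itemize}
\item a primitive value;
\item $\lo a_1S_1\cm\cdots\cm a_mS_m\ro$, satisfied by the objects having
  exactly these keys, in any order, and whose value at $a_i$ satisfies $S_i$;
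\item an array expression, satisfied by the arrays whose elements all satisfy
  some given $S_1$ and, optionally, whose length is a given number;
\item $S_1\vee\dots\vee S_m$, $S_1\wedge\dots\wedge S_m$, or $\neg S_1$.
\end{itemize}
A value satisfies $S$ if it satisfies one of its productions, and there is no
cycle made only of Boolean productions. The documents satisfying the axiom are
\emph{valid} and form the language $L(\G)$.

Fix an order $<$ on $\Key$. Let $\sort(v)$ be the value $v$ with the pairs of
each of its objects sorted by key, and let
$L_<(\G)=\{\sort(J)\mid J\in L(\G)\}$. A document $J$ is valid if and only if
$\sort(J)\in L_<(\G)$.

\subsection{VPAs for JSON Schemas}

We call \emph{shapes} the object and array productions of $\G$, where the
permutations of an object production count as one shape. Let $w\ge1$ bound the
number of keys of an object shape and the length prescribed by an array shape.

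\begin{theorem}\label{thm:construct}
If $\G$ has $r$ shapes, one can construct a 1-SEVPA with $O(w2^r+k)$ states
for $L_<(\G)$ and a 1-SEVPA with $O(w2^{r+w}+2^k)$ states for $L(\G)$, in time
polynomial in the sizes of the input and output. For all $r\ge1$ and
$2\le w\le k$, there is a schema for which $\Omega(w2^r+k)$ and
$\Omega(2^{r+w}+2^k)$ states, respectively, are necessary.
\end{theorem}

These bounds do not depend on the number of Boolean productions. The reason is
that we evaluate them instead of eliminating them, as in the usual bottom-up
determinization of alternating tree automata.

\begin{proof}
The \emph{profile} of a primitive value is this value. The profile of any other
value is the set of shapes that it satisfies. As Boolean productions are
acyclic, the profile determines, in polynomial time, which non-terminals the
value satisfies.

Besides $q_0$ and a rejecting sink, a state describes the part already read of
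the current array or object; the first block read from $q_0$ tells which of
the two it is. The state records the \emph{phase} (after a key, a value, or a
comma), and syntax errors lead to the sink. It also records the following.
\begin{itemize}
\item In an array: the number of elements, capped at $w+1$, and the set $X$ of
  array shapes whose constraint on elements has held so far. This gives
  $O(w2^r)$ states.
\item In an object, for $L_<(\G)$: the last key $a$, and the set $X$ of object
  shapes whose keys up to $a$ are exactly the keys read and whose constraints
  on the completed values hold. A new key $a'\le a$ leads to the sink.
  Otherwise we keep the shapes whose least key above $a$ is $a'$. If
  $X\ne\emptyset$, then $a$ is one of the at most $w$ keys of the first shape of
  $X$. This gives $O(w2^r+k)$ states.
\item In an object, for $L(\G)$: the set $K$ of keys read, the set $X$ of object
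  shapes that contain $K$ and whose constraints on the completed values hold,
  and, if $X\neq\emptyset$, the last key. A repeated key leads to the sink. If
  $X\ne\emptyset$, then $K$ is a set of keys of the first shape of $X$. This
  gives $O(w2^{r+w}+2^k)$ states.
\end{itemize}
On a return symbol, the current state gives the profile of the value that ends:
it consists of the shapes of $X$ that allow the length read, or that have no
unread key. (In state $q_0$, the value is empty.) This profile is what we need
to update the popped state. One more bit marks the states reached from $q_0$ by
a single object satisfying the axiom, and these are the final states. By
induction on the input, states keep their stated meaning, so the automata are
correct. We build only their reachable states.

For the lower bounds, take keys $a_1<\dots<a_w$, let $T::=\tru$ and
$\top::=T\vee\neg T$, and consider the following shapes, with axiom $P_r$:
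\begin{align*}
P_1&::=\lo a_1\top\cm a_2T\cm a_3\top\cm\cdots\cm a_w\top\ro,\\
P_i&::=\lo a_1P_{i-1}\cm a_2\top\cm a_3\top\cm\cdots\cm a_w\top\ro
  \qquad(2\le i\le r).
\end{align*}
Let $f_\beta(v)=\lo a_1v\cm a_2\beta\cm a_3\nul\cm\cdots\cm a_w\nul\ro$. This
object satisfies $P_1$ if and only if $\beta=\tru$, and $P_{i+1}$ if and only if
$v$ satisfies $P_i$. Hence every non-empty set $X$ of shapes is the profile of
some object $o_X=f_\beta(v)$. Moreover an object $o$ satisfies $P_i$ if and
only if $f_\fls^{\,r-i}(o)$ is valid.

For $\{a_1,a_2\}\subseteq K\subseteq\{a_1,\dots,a_w\}$, let $u_{X,K}$ be the
comma-separated list of the pairs of $o_X$ with keys in $K$. These words are
pairwise inequivalent for $L(\G)$. Indeed, to separate $u_{X,K}$ from
$u_{X',K'}$, take $P_i\in X$ if $K\ne K'$, and otherwise, up to symmetry,
$P_i\in X\setminus X'$. Then use the context that completes $u_{X,K}$ into
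$o_X$ and applies $f_\fls^{\,r-i}$. This gives $2^{w-2}(2^r-1)$ classes. Taking
for $K$ only initial segments gives $(w-1)(2^r-1)$ classes for $L_<(\G)$.

Finally, $f_\fls^{\,r-1}(f_\tru(v))$ is valid for every value $v$. By appending
a pair that repeats a key in one word but is legal after the other, we separate
the $k$ words $a\,\nul$ for $L_<(\G)$, and we separate lists of pairs with
different non-empty sets of keys for $L(\G)$. This gives $k$ and $2^k-1$
classes.
\qed\end{proof}

\section{Validation of JSON Documents}\label{sec:validation}

In this section we fix a schema $\G$ and a 1-SEVPA $\A$ with $n$ states that
accepts $L_<(\G)$. It may have been learned as in~\cite{BPS23} or constructed by
Theorem~\ref{thm:construct}. We prove the following result.

\begin{theorem}\label{thm:main}
In time $O(n^2k)$, one can compute from $\A$ read-only tables of $O(n(n+k))$
words with which a deterministic one-pass algorithm decides whether a word $J$
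belongs to $L(\G)$. If $J$ has depth $d$ and $\kappa=\min\{n,k\}$, this
algorithm
\begin{itemize}
\item performs $O(1)$ steps per symbol in the worst case, and
  $O(\min\{|J|+\kappa,\ d\kappa\})$ steps after the last symbol;
\item uses $O(d\,M(n,k)+\log k)$ bits of working memory.
\end{itemize}
\end{theorem}

The algorithm computes the type of $\sort(v)$ for each value $v$ in $J$. The
difficulty is to do so for an object without remembering all its pairs. We
first arrange states and keys on a line, and then use this line to summarize
objects.

\subsection{Step Graph}

An \emph{item} is a pair $\alpha=(a,\tau)$ with $a\in\Key$ and
$\tau\in\Val\cup(\Sigma_c\times Q)$. With $\iota$ a new symbol and $p\in Q$, we
define
\[
  \step(\iota,\alpha)=\delta(\delta(q_0,a),\tau),\qquad
  \step(p,\alpha)=\delta(\delta(p,\#a),\tau)
\]
when the right-hand side is live, and we give the value $\infty$ otherwise.

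\begin{definition}
The \emph{step graph} has an edge labeled $\alpha$ from $p$ to
$\step(p,\alpha)$ whenever $\step(p,\alpha)\neq\infty$. Its \emph{nodes} are
$\iota$ and the states reachable from $\iota$.
\end{definition}

This is a variant of the key graph of~\cite{BPS23}, where it is observed that
no path repeats a key. The order on the keys gives more.

\begin{lemma}\label{lem:cut}
Keys strictly increase along every path from $\iota$. Moreover, one can number
the nodes $0,\dots,h$, with $\iota=0$ and $h\le n$, and give each key $a$ a
\emph{cut} $\pi(a)\in\{1,\dots,h+1\}$, so that
\begin{equation}\label{eq:cut}
  p<\pi(a)\le q\qquad\text{for every edge from $p$ to $q$ with key $a$.}
\end{equation}
\end{lemma}
\begin{proof}
Take a path from $\iota$ labeled $(a_1,\tau_1),\dots,(a_m,\tau_m)$, blocks
$v_i$ of type $\tau_i$, and $u=a_1v_1\cm\cdots\cm a_mv_m$. The state
$\delta(q_0,u)$ is live. By Lemma~\ref{lem:live}, $xuy$ is a sorted document
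for some context $(x,y)$. As $u$ starts with a key, $x$ ends with $\lo$. Thus
$a_1,\dots,a_m$ are successive keys of one object, and they increase.

For a node $q\neq\iota$, let $\lambda(q)$ be the greatest key on an edge
entering $q$, and let $\lambda(\iota)=-\infty$. Consider an edge from $p$ to
$q$ with key $a$. Clearly $a\le\lambda(q)$. Also $\lambda(p)<a$: if
$p\ne\iota$, some path from $\iota$ enters $p$ with key $\lambda(p)$, and this
edge extends it. Number the nodes by non-decreasing $\lambda$, and let $\pi(a)$
be the number of nodes $p$ with $\lambda(p)<a$. Then \eqref{eq:cut} holds.
\qed\end{proof}

We identify nodes with their numbers. The cut $\pi(\alpha)$ of an item is the
cut of its key. We set $\step(h+1,\alpha)=\infty$.

\begin{example}\label{ex:cut}
Let $a_1<a_2<a_3$, and let the sorted valid documents be
$\lo a_1\tru\cm a_2\nul\ro$, $\lo a_1\fls\cm a_3\nul\ro$, and $\lo a_3\nul\ro$.
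For the minimal 1-SEVPA, the edges are
\[
0\xrightarrow{a_1,\tru}1\xrightarrow{a_2,\nul}3,\qquad
0\xrightarrow{a_1,\fls}2\xrightarrow{a_3,\nul}3,\qquad
0\xrightarrow{a_3,\nul}3,
\]
with $\pi(a_1)=1$ and $\pi(a_2)=\pi(a_3)=3$. Suppose that we receive the items
$(a_3,\nul)$ and $(a_1,\fls)$, in this order. Let $F(p)$ be the \emph{least}
node to which one of them leads from $p$. Then $F(0)=2$ and $F(2)=3$, so two
iterations of $F$ follow the path of the sorted object. If we receive
$(a_3,\nul)$ twice, then $F(0)=3$ and $F(3)=\infty$, which reveals the repeated
key.
\end{example}

\subsection{Summaries of Objects}\label{sec:summary}

Storing the function $F$ of Example~\ref{ex:cut} would take $O(n\log n)$ bits,
and updating it would take time $O(n)$. We improve on both by splitting the
line into short segments and keeping only the edges that stay within a segment.
Operations on a segment are then tabulated. This is a classical technique, also
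used in~\cite{ALP26}.

We will use a key only through its cut and its transitions in $\A$. Keys that
agree on both get the same identifier, so that there are
$k'\le\min\{k,(n+1)n^n\}$ identifiers. Let $\ell=\log(n+k')$. Then
$\ell=O(n\log n)$ and an item is stored in $O(\ell)$ bits. Let $g\ge1$ be the
largest integer such that $(g+1)^{2g}\le4(n+k')$; thus
$g=\Theta(\ell/\log\ell)$. Split $\{0,\dots,h+1\}$ into \emph{segments} of $g$
consecutive integers, the last one being possibly shorter. Let $B$ be the
number of segments that contain a cut. Note that $B=O(\kappa)$.

\begin{lemma}\label{lem:size}
We have $B\ell=O(M(n,k))$.
\end{lemma}
\begin{proof}
We have $B\le k$ and $B\le\lceil(n+2)/g\rceil$. As $\ell=O(n\log n)$ implies
$g=O(n)$, we get
\[
  B\ell=O(\min\{k\ell,\ n\log\ell\}).
\]
Since $\log\ell=O(\log n)$, this is $O(n\log n)$. It is $O(k\log n)$, by the
first term if $k\le n$ and by the previous bound otherwise. Finally, if
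$k\ge\sqrt n$ then $\log\ell=O(\log\log k)$, and if $k<\sqrt n$ then
$k\ell=O(n)$. So it is also $O(n\log\log k)$.
\qed\end{proof}

For an item $\alpha$ whose cut lies in the segment $C$, define
$f_\alpha\colon C\to C\cup\{\infty\}$ by $f_\alpha(p)=\step(p,\alpha)$ if this
value is in $C$, and $f_\alpha(p)=\infty$ otherwise.

\begin{definition}
The \emph{summary} of a multiset $X$ of items has one \emph{cell} for each of
the $B$ segments $C$. Let $X_C$ consist of the items of $X$ with cut in $C$. The
cell is empty if $X_C$ is. Otherwise it contains
\begin{itemize}
\item the number $m_C=|X_C|$;
\item items $\alpha_C^-$ and $\alpha_C^+$ of $X_C$ with the least and the greatest
  cut;
\item the pointwise minimum $F_C$ of the functions $f_\alpha$, for
  $\alpha\in X_C$.
\end{itemize}
\end{definition}

We say that $X$ is \emph{readable} if some ordering of $X$ labels a path from
$0$. By Lemma~\ref{lem:cut}, this ordering is the one by strictly increasing
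keys, so the path is unique. By \eqref{eq:cut}, cuts also strictly increase
along it. Hence $m_C\le g$ for all $C$ when $X$ is readable.

To \emph{evaluate} a summary, start with $p=0$ and visit the non-empty cells
from left to right. For each of them:
\begin{enumerate}
\item replace $p$ by $\step(p,\alpha_C^-)$;
\item if $m_C\ge3$, replace $p$ by the iterate $F_C^{\,m_C-2}(p)$;
\item if $m_C\ge2$, replace $p$ by $\step(p,\alpha_C^+)$.
\end{enumerate}
The evaluation fails if $\infty$ is obtained or if $F_C$ is applied outside $C$.
Otherwise it returns $p$.

\begin{lemma}\label{lem:eval}
The evaluation of the summary of $X$ succeeds if and only if $X$ is readable. In
this case it returns the last node of the path labeled by $X$.
\end{lemma}
\begin{proof}
A successful evaluation follows a path from $0$ with $\sum_Cm_C=|X|$ edges,
each labeled by an item of $X$. The keys on this path are pairwise distinct, so
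it uses every item of $X$ exactly once. Hence $X$ is readable, and the result is
as stated.

Conversely, let $\alpha_1,\dots,\alpha_m$ be an ordering of $X$ that labels a
path $p_0=0,p_1,\dots,p_m$. By \eqref{eq:cut},
\[
  p_0<\pi(\alpha_1)\le p_1<\pi(\alpha_2)\le p_2<\dots<\pi(\alpha_m)\le p_m.
\]
Thus a non-empty $X_C$ consists of consecutive items
$\alpha_i=\alpha_C^-,\dots,\alpha_j=\alpha_C^+$. It suffices to prove that
$F_C(p_{t-1})=p_t$ for $i<t<j$, as the visit of the cell then leads from
$p_{i-1}$ to $p_j$. We have $\pi(\alpha_i)\le p_{t-1}<p_t<\pi(\alpha_j)$. So
$p_{t-1}$ and $p_t$ are in $C$, and $f_{\alpha_t}(p_{t-1})=p_t$. If $s<t$, then
$\pi(\alpha_s)\le p_{t-1}$, so $\step(p_{t-1},\alpha_s)=\infty$ by
\eqref{eq:cut}. If $s>t$, then $\step(p_{t-1},\alpha_s)\ge\pi(\alpha_s)>p_t$.
The minimum is therefore $p_t$.
\qed\end{proof}

\subsection{Validation Algorithm}\label{sec:algo}

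The algorithm keeps a stack with one \emph{frame} per open array or object.
Each frame has a phase, used to reject syntax errors other than repeated keys.
An array frame also holds a state $q$. An object frame holds a summary and the
\emph{pending} key, that is, the key whose value is not yet complete, if there
is one. Symbols are treated as follows.
\begin{description}
\item[Case (1)] On $\la$, push an array frame with $q=q_0$. On $\lo$, push an
  object frame with an empty summary.
\item[Case (2)] A key becomes the pending key of the top frame. A comma in an
  array replaces $q$ by $\delta(q,\#)$. A comma in an object only changes the
  phase.
\item[Case (3)] On a primitive value $v$, \emph{deliver} the type $v$.
\item[Case (4)] On $\ra$, pop the frame and deliver $(\la,q)$.
\item[Case (5)] On $\ro$, pop the frame. If the object is empty, deliver
  $(\lo,q_0)$. Otherwise evaluate the summary, reject if this fails, and deliver
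  $(\lo,p)$ where $p$ is the resulting state.
\end{description}
A type $\tau$ is delivered to the frame that is then on top. An array frame
replaces $q$ by $\delta(q,\tau)$. An object frame with pending key $a$ adds the
item $(a,\tau)$ to its summary, and rejects if some $m_C$ exceeds $g$. If the
stack is empty, the algorithm accepts if and only if the input ends here and
$\delta(q_0,\tau)$ is final. It rejects if the input ends before that point.

\begin{proposition}\label{prop:correct}
The algorithm accepts $J$ if and only if $J\in L(\G)$.
\end{proposition}
\begin{proof}
We claim that whenever a type is delivered for a block $v$, this block is a
value and the type is that of $\sort(v)$. We use induction on $v$. The claim is
clear for primitive values, arrays, and the empty object. For any other object,
Lemma~\ref{lem:eval} shows that the keys are pairwise distinct and that $p$ is
the state reached from $q_0$ on the contents of $\sort(v)$. This proves the
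claim. So if the algorithm accepts, then $\sort(J)\in L(\A)$ and $J$ is valid.

Conversely, let $J$ be valid. In each object of $\sort(J)$, the state reached
after each pair is live, by Lemma~\ref{lem:live}. Hence the items of each object
are readable. By the claim and Lemma~\ref{lem:eval}, the algorithm never rejects
before the end, and it delivers the type of $\sort(J)$. It thus accepts.
\qed\end{proof}

\subsection{Complexity of the Algorithm}

One obstacle remains. Case (5) needs the non-empty cells in increasing order,
and a small object can pay neither for scanning all $B$ cells nor for a
comparison sort. We therefore sort the cells of many objects at once.

\begin{proof}[of Theorem~\ref{thm:main}]
\emph{Tables.} The reachable and live states, the nodes, and the cuts are
obtained by graph searches in time $O(n^2k)$, and the identifiers of the keys by
radix sort. The function $\step$ then takes $O(1)$ lookups. Relative to the
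start of $C$, a function $C\to C\cup\{\infty\}$ is coded by an integer smaller
than $(g+1)^g$, hence in $O(\ell)$ bits. We tabulate the code of $f_\alpha$ for
each item, the minimum of two functions, and the iterates $F^t(p)$ for $t<g$.
The first table has $O(nk)$ entries and the other two have at most
$(g+1)^{2g}=O(n+k')$ entries. Each entry is computed in time $O(g)=O(n)$. With
these tables, adding an item to a summary and visiting a cell take constant
time.

\emph{Frames.} An object frame is an array of $B$ cells, together with an
unsorted list $U$ of its non-empty cells. Each of these cells stores its
position in $U$, so that emptiness can be tested without initializing the
array~\cite[Exercise~2.12]{AHU74}. A frame is thus pushed in constant time, and
it takes $O(B\ell)$ bits.

\emph{Batches.} We process the input in \emph{batches} of at most $B$ symbols.
Before running the algorithm on a batch, we scan the batch from right to left
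with an auxiliary stack. On a return we push its position. On a call we pop, if
possible. On a key $a$, if some position $j$ is on top, we create the record
$(j,C)$, where $C$ is the cell of $\pi(a)$. At the end, the auxiliary stack
lists, from the top, the unmatched returns of the batch from left to right.
These close the current frames, from the top. For each object frame closed in
this way at position $j$, we create a record $(j,C)$ for each cell $C$ in its
list $U$ and for the cell of its pending key.

Both components of a record range over at most $B$ values. We sort the records
lexicographically by two counting sorts and remove duplicates. If the algorithm
later reaches Case (5) at position $j$, the records $(j,\cdot)$ are exactly the
non-empty cells of the popped frame, in increasing order.

The batch costs $O(B+e)$ steps, where $e\le dB$ is the number of entries read
in the lists $U$. Every such entry was created by the delivery of a type, and it
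is read only once, since its frame is then popped or the input is rejected.
Consequently, $s$ consecutive symbols split into $\lceil s/B\rceil$ batches cost
$O(s+dB)$ steps.

\emph{Constant time per symbol.} Let $\gamma$ be a constant such that any
$s\le dB$ consecutive symbols cost at most $\gamma dB$ steps. We use two
buffers. Arriving symbols are stored in one of them, and each arrival triggers
$\gamma$ steps of the processing of the other. The buffers are swapped as soon
as this processing is over and the receiving buffer has at least $B$ symbols. If
the processed buffer has at most $dB$ symbols, at most $dB$ symbols arrive
before the next swap. By induction, no buffer ever has more than $dB$ symbols.
The algorithm does not need to know $d$.

After the last symbol, $O(dB)$ steps remain. Moreover, all buffers but the last
have at least $B$ symbols, so there are $O(|J|/B+1)$ batches. At most $|J|$
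entries are ever created in the lists $U$. The total work is thus $O(|J|+B)$.
As $B=O(\kappa)$, the time bounds follow.

\emph{Memory.} The frames, the buffers (in which keys are replaced by their
identifiers), and the records take $O(dB\ell)$ bits. The counting sorts use
$O(B)$ counters of $O(\log(dB))$ bits, which is also $O(dB\ell)$. These are
constantly many growing arrays, which we interleave in memory. We also use
$O(1)$ registers of $O(\log(n+k+d))$ bits. We conclude with
Lemma~\ref{lem:size}.
\qed\end{proof}

\section{Optimality of the Algorithm}\label{sec:lower}

\subsection{Memory}

The next bound counts the bits kept between two symbols. It allows unlimited
time and arbitrary read-only tables depending on the schema.

\begin{theorem}\label{thm:lower}
There is a constant $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, some schema
$\G$ over $k$ keys has the following properties. The language $L_<(\G)$ is
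accepted by a 1-SEVPA with at most $n$ states. For every $d\ge2$, any one-pass
algorithm that validates documents of depth at most $d$ against $\G$, with error
probability at most $1/3$, uses $\Omega(d\,M(n,k))$ bits.
\end{theorem}

We reduce from the problem \textsc{Index}: Alice has $D$ bits, Bob has a
position, and Bob must output the bit at this position after receiving one
message from Alice. With error at most $1/3$, the message must have $\Omega(D)$
bits~\cite{KNR99}. The idea is that, in sorted order, $\A$ reads a row number
before reading a matrix, and so needs to remember only one row. In the stream,
the matrix can come first. We write $\num j$ for the array of $j$ copies of
$\nul$.

\begin{proof}
We first assume $k\ge4$, and use parameters $b,m\ge1$ and $g=2^b$ to be chosen
later. A \emph{matrix} is a $g\times b$ matrix of bits. The keys are, in
increasing order, $\child$ and then, for $j=1,\dots,m$, a key $s_j$, some
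\emph{data keys}, and a key $t_j$. Any other key is unused. A matrix $Z$ is
encoded by a key-value pair $D_j(Z)$ in one of two ways:
\begin{itemize}
\item[(a)] there is one data key $z_j$, and $D_j(Z)=z_j\num z$, where
  $z<2^{gb}$ is the number whose binary digits are the entries of $Z$;
\item[(b)] there is a data key $z_{j,Z}$ for each matrix, and
  $D_j(Z)=z_{j,Z}\,\nul$.
\end{itemize}
The sorted valid documents are the objects
$\lo\child\,v\cm T_1\cm\cdots\cm T_m\ro$, where $v$ is $\nul$ or a sorted valid
document, and where each $T_j$ has the form
\[
  s_j\num i\cm D_j(Z)\cm t_j\num e,\qquad 1\le i\le g,\quad 0\le e\le b,
  \quad\text{with $e=0$ or $Z[i,e]=1$.}
\]
There are finitely many choices for $T_1,\dots,T_m$, so a schema defines this
set.

\emph{The automaton.} Let $R$ bound the lengths of the arrays: $R=2^{gb}$ in
case (a) and $R=g$ in case (b). With at most $2R$ states, a 1-SEVPA counts the
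elements of an array; the count is then available to the return transition. In
$T_j$, the automaton remembers $i$ until it has read the matrix, and then the
$i$th row of $Z$ until it has read $e$. Both have $g$ possible values. We need
one state after the comma preceding $T_j$ and one after $s_j$. We need $g$
states after each of the next six blocks, and one state after $\num e$. This
makes $6g+3\le8g$ states for each $j$. We add $q_0$, the states after $\child$
and after $\child\,v$, a final state, and a sink. A complete object leads from
$q_0$ to the final state, and from the state after $\child$ to the state after
$\child\,v$. In total there are at most $8gm+2R+5$ states.

\emph{The reduction.} Alice views her input as $m$ matrices $Z_1,\dots,Z_m$ for
each of $d-1$ levels, so $D=(d-1)mgb$. For each level, she feeds the validator
with
\[
  \lo D_1(Z_1)\cm\cdots\cm D_m(Z_m)\cm\child,
\]
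then she feeds $\nul$ and sends the memory to Bob. For each level, from the
innermost one, Bob feeds
\[
  {}\cm s_1\num{i_1}\cm t_1\num{e_1}\cm\cdots\cm s_m\num{i_m}\cm t_m\num{e_m}\ro.
\]
He takes $(i_j,e_j)=(1,0)$ everywhere, except for the matrix containing the
requested bit, where he takes the coordinates of this bit. The result is a
document of depth $d$, which is valid if and only if the bit is $1$. The memory
is therefore $\Omega(dmgb)$.

\emph{The parameters.} Note that increasing $b$ by one multiplies $gb$ by at
most $4$. If $k\le n^2$, we use (a), with the largest $b$ such that
$2^{gb}\le n/8$. Then $gb=\Theta(\log n)$ and $b=\Theta(\log\log n)$. We take
$m=\min\{\lfloor(k-1)/3\rfloor,\lfloor n/(16g)\rfloor\}$. There are $3m+1\le k$
keys in use, and
\[
  mgb=\Omega(\min\{k\log n,\ n\log\log n\})=\Omega(M(n,k)).
\]
If $k>n^2$, we use (b), with the largest $b$ such that $2^{gb}\le\sqrt k$ and
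$g\le n/16$. We take $m=\lfloor n/(16g)\rfloor$. There are
$1+m(2^{gb}+2)\le k$ keys in use, and
\[
  mgb=\Omega(nb)=\Omega(n\min\{\log\log k,\ \log n\})=\Omega(M(n,k)).
\]
In both cases, for $n$ large enough, $b,m\ge1$ and there are at most
$n/2+n/4+5\le n$ states.

\emph{Fewer than four keys.} Here $M(n,k)\le3\log n$. Take the largest $b$ such
that $R=2^b(b+1)\le n/4$, so that $b=\Theta(\log n)$. Let $H$ be the set of the
numbers $1+z(b+1)+e$, with $0\le z<2^b$ and $0\le e\le b$, such that $e=0$ or
the $e$th bit of $z$ is $1$. A value is \emph{good} if it is $\nul$ or an array
of good values with length in $H$. The valid documents are the objects
$\lo\child\,v\ro$ with $v$ good. A 1-SEVPA with at most $2R+5\le n$ states
accepts them, by counting as above. Alice has one number $z$ for each of $d-1$
levels. She feeds $\lo\child$, then $\la(\nul\,\#)^{z(b+1)}$ for each level, and
then $\nul$. Bob feeds $(\#\,\nul)^e\ra$ for each level, and then $\ro$. He
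takes $e=0$ except at the level of the requested bit. This solves
\textsc{Index} for $D=(d-1)b$.
\qed\end{proof}

\subsection{Accepting All Key Orders}

An alternative discussed in~\cite{BPS23} is to use an automaton for $L(\G)$
itself, and an example where this is exponentially larger is given there. We can
now determine the worst case.

\begin{corollary}\label{cor:blowup}
If $L_<(\G)$ has a 1-SEVPA with $n$ states, then $L(\G)$ has a 1-SEVPA with
$2^{O(M(n,k))}$ states. For all $n\ge n_0$ and $k\ge1$, there is such a schema
for which every deterministic VPA accepting $L(\G)$ has $2^{\Omega(M(n,k))}$
states.
\end{corollary}
\begin{proof}
Associate with $u\in\WM$ the outcomes of the algorithm of
Section~\ref{sec:algo} on $\lo u$ and on $\la u$, each being a frame or a
rejection. Add two bits telling whether $u$ is empty and whether $u\in L(\G)$.
By Lemma~\ref{lem:size}, this takes $O(M(n,k))$ bits. These data determine
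whether $xuy\in L(\G)$ for each context $(x,y)$. Indeed, if $x$ ends with a
call, the algorithm reads $u$ without touching the frames below that of this
call. If $x$ is empty, the two bits suffice because a document is a single
block. So there are $2^{O(M(n,k))}$ equivalence classes.

For the lower bound, take $d=2$ in the proof of Theorem~\ref{thm:lower}. All the
words fed by Alice leave the same stack in a deterministic VPA, and any two are
separated by a word of Bob. They thus lead to pairwise distinct states.
\qed\end{proof}

\subsection{Time After the Last Symbol}

For a fixed regular language and a known set of positions, the answer can be
given in constant time after the last letter~\cite{ALP26}. This is impossible
in our setting, whatever the memory.

We rely on the \emph{colored predecessor} problem. One stores a set
$Y\subseteq\{0,\dots,N^2-1\}$ of $N$ integers, each with one of two colors. A
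query $z$ asks for the color of $\max\{y\in Y\mid y\le z\}$. P\u{a}tra\c{s}cu
and Thorup~\cite{PT06} proved that, with $N\log^{O(1)}N$ cells of $2\log N$
bits, deterministic queries require $\Omega(\log\log N)$ cell probes. The
passage from a dynamic to a static structure used below is also described there.

\begin{proposition}\label{prop:delay}
For infinitely many $n$, there is a schema with $O(n)$ keys and a fixed-order
1-SEVPA with $O(n)$ states for which the following holds. If a deterministic
validator with words of $\Theta(\log n)$ bits, after an arbitrary preprocessing
of the schema, performs at most $t$ steps per symbol and at most $t$ steps after
the last symbol, then $t=\Omega(\log\log n)$.
\end{proposition}
\begin{proof}
Let $n=N^2$ with $N$ a power of two, and take keys
$a_0<b_0<\dots<a_{n-1}<b_{n-1}$. In a valid document, the keys $a_y$ have
values in $\{\tru,\fls\}$ and the keys $b_z$ have the value $\nul$. In addition,
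in sorted order, each key $b_z$ directly follows a pair $a_y\tru$. This finite
set is defined by a schema. The automaton only remembers the last key, its
value, and the phase.

We may assume $t\le\log n$. Given $Y$ with colors $\beta_y\in\{\tru,\fls\}$, feed
the validator with $\lo$ and then with $a_y\beta_y\#$ for each $y\in Y$. Store
the registers and the $O(tN)$ words written so far in a dictionary with linear
space and constant lookup time~\cite{FKS84}. The other words do not depend on
$Y$, so reading them costs no probe. To answer a query $z$, simulate the
validator on $b_z\nul\ro$. It accepts if and only if $z$ has a predecessor of
color $\tru$. The simulation makes $O(t)$ probes, so $t=\Omega(\log\log N)$.
\qed\end{proof}

\section{Validation with Arbitrary VPAs}\label{sec:general}

We now only assume that $\A$ is a VPA that \emph{represents} $\G$, in the sense
that $L(\A)\subseteq L(\G)$ and that every valid document is accepted after some
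permutation of the pairs in its objects. The automaton may be nondeterministic,
and the order may vary from one object to another. The counting argument of
Lemma~\ref{lem:eval} still applies.

\begin{theorem}\label{thm:general}
Given a VPA with $n$ states that represents $\G$, one can decide in one pass
whether a word $J$ of depth $d$ belongs to $L(\G)$, in time
$O(|J|\,(n^3+|\delta|^2))$ and with $O(dn^2)$ bits besides $O(1)$ words. For
$k\ge4$, $d\ge4$, and $n$ large enough, $\Omega(dn^2)$ bits are necessary in the
worst case, even with error probability $1/3$ and even if $L(\A)=L_<(\G)$.
\end{theorem}
\begin{proof}
A \emph{raw value} is defined like a value, except that keys may be repeated.
We define its \emph{variants} inductively. A primitive value is its only
variant. A variant of an array replaces each element by one of its variants. A
variant of an object with pairs $a_1v_1,\dots,a_mv_m$ is any raw object with
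exactly $m$ pairs, each of the form $a_iv'$ where $v'$ is a variant of $v_i$;
an index $i$ may be used several times.

If a variant has no repeated key, then at the top level it uses each index
exactly once. By induction, it is obtained from the original by permuting pairs.
Conversely, permuting pairs yields a variant. As $\A$ accepts only documents, a
raw value $J$ is valid if and only if $\A$ accepts one of its variants.

For $u\in\WM$, let $R(u)\subseteq Q^2$ be the set of pairs $(p,q)$ such that $u$
labels a run from $p$ to $q$, with empty stack at both ends. Let $\hat R(v)$ be
the union of the $R(v')$ over all variants $v'$ of $v$. For a primitive value,
$\hat R(v)=R(v)$. As composition distributes over union, the contents of the
variants of a non-empty array and of a non-empty object induce, respectively,
the relations
\[
  \hat R(v_1)\,R(\#)\cdots R(\#)\,\hat R(v_m)
  \qquad\text{and}\qquad
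  E\,(R(\#)\,E)^{m-1},\quad E=\bigcup_{i=1}^mR(a_i)\,\hat R(v_i).
\]
Empty contents induce the identity. From the relation $I$ of the contents of
$v=cu\bar c$, we get $\hat R(v)$ in time $O(n^2+|\delta|^2)$: it is the set of
pairs $(p,q)$ with transitions $(p,c,p',\gamma)$ and $(q',\bar c,\gamma,q)$ such
that $(p',q')\in I$.

We check the syntax with phases as before. An array frame stores the current
product. An object frame stores $E$, the number $m$, and $R(a)$ for the pending
key $a$. We reject if $m>n$. Indeed, an accepting run reads the keys of an
object from pairwise distinct states, as otherwise a factor could be repeated,
duplicating a key. Each frame thus takes $O(n^2)$ bits. Closing an object takes
$O(m)$ compositions, which we charge to its pairs. We accept if $\hat R(J)$
relates an initial state to a final state. This proves the upper bounds.

For the lower bound, take keys $\child<s<z<t$ and a parameter $g$. For
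$0\le i,e\le g$, let $o_{i,e}=\lo s\num i\cm t\num e\ro$, and call these objects
\emph{entries}. The sorted valid documents are the objects
\[
  \lo\child\,v\cm s\num i\cm z\,V\cm t\num e\ro,
\]
where $v$ is $\nul$ or a sorted valid document, and $V$ is an array of entries
that contains $o_{i,e}$. A schema expresses the last condition by saying that
$V$ is an array of entries and is not an array of values other than $o_{i,e}$.

A VPA remembers $i$ and checks that $V$ consists of entries. Meanwhile it
guesses an entry whose first number is $i$, and replaces $i$ by the second
number of this entry. It finally compares that number with $e$. To read a
number, it pushes its state and counts up to $g$. A state thus consists of one
number and $O(1)$ bits, and we can take $g=\Theta(n)$.

For each of $d-3$ levels, Alice has a subset of $\{1,\dots,g\}^2$. She feeds
$\lo z\,V\cm\child$, where $V$ lists the corresponding entries and $o_{0,0}$.
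After the last level she feeds $\nul$. Bob closes each level with
${}\cm s\num i\cm t\num e\ro$, taking $(i,e)=(0,0)$ except at the level of the
requested bit. The document has depth $d$, and this solves \textsc{Index} for
$D=(d-3)g^2$.
\qed\end{proof}

\section{Conclusion}

We have shown that a 1-SEVPA for a fixed key order is enough to validate
streaming JSON documents in constant time per symbol, and that the optimal
memory is $\Theta(M(n,k))$ bits per level of nesting. For arbitrary VPAs, the
optimal memory is $\Theta(n^2)$ bits per level.

Several questions remain. First, our bounds are in terms of the automaton, which
can be exponentially larger than the schema by Theorem~\ref{thm:construct}. We
have not implemented the algorithm, and an experimental comparison
with~\cite{LLM,Dub25} would be needed to judge it in practice. Second, our
optimality results are worst-case over schemas. It would be interesting to find
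an efficient validator whose memory is optimal for each schema. Third, for
deterministic VPAs with several entries, we only know that the optimal memory
per level lies between $\Omega(M(n,k))$ and $O(n^2)$. Finally, a factor $w$
separates the two bounds for $L(\G)$ in Theorem~\ref{thm:construct}, and we have
not determined the optimal time after the last symbol.

\begin{thebibliography}{99}

\bibitem{AHU74}
Aho, A.V., Hopcroft, J.E., Ullman, J.D.: The Design and Analysis of Computer
Algorithms. Addison-Wesley (1974)

\bibitem{AKMV05}
Alur, R., Kumar, V., Madhusudan, P., Viswanathan, M.: Congruences for visibly
pushdown languages. In: ICALP (2005)

\bibitem{AM04}
Alur, R., Madhusudan, P.: Visibly pushdown languages. In: STOC (2004)

\bibitem{ALP26}
Amarilli, A., Labb\'e, S., Paperman, C.: Out-of-order membership in regular
languages. In: ICALP (2026). arXiv:2602.13100

\bibitem{BHNT14}
Boiret, A., Hugot, V., Niehren, J., Treinen, R.: Deterministic automata for
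unordered trees (2014). arXiv:1408.5966

\bibitem{BCS13}
Boneva, I., Ciucanu, R., Staworko, S.: Simple schemas for unordered XML (2013).
arXiv:1303.4277

\bibitem{BPS23}
Bruy\`ere, V., P\'erez, G.A., Staquet, G.: Validating streaming JSON documents
with learned VPAs. In: TACAS (2023). Long version: arXiv:2211.08891

\bibitem{Dub25}
Dubrulle, K.: Mutually recursive procedural systems: streaming validation of
JSON documents. Master's thesis, University of Mons (2025)

\bibitem{DBPS26}
Dubrulle, K., Bruy\`ere, V., P\'erez, G.A., Staquet, G.: Visibly recursive
automata (2026). arXiv:2603.11648

\bibitem{FKS84}
Fredman, M.L., Koml\'os, J., Szemer\'edi, E.: Storing a sparse table with $O(1)$
worst case access time. J. ACM \textbf{31}(3), 538--544 (1984)

\bibitem{Isb15}
Isberner, M.: Foundations of active automata learning: an algorithmic
perspective. Ph.D. thesis, TU Dortmund (2015)

\bibitem{KNR99}
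Kremer, I., Nisan, N., Ron, D.: On randomized one-round communication
complexity. Comput. Complex. \textbf{8}(1), 21--49 (1999)

\bibitem{KMV07}
Kumar, V., Madhusudan, P., Viswanathan, M.: Visibly pushdown automata for
streaming XML. In: WWW (2007)

\bibitem{LLM}
Le Glaunec, A., Li, A.W., Mamouras, K.: Streaming validation of JSON documents
against schemas. Proc. VLDB Endow. \textbf{19}(3), 509--522.
doi:10.14778/3778092.3778109

\bibitem{PT06}
P\u{a}tra\c{s}cu, M., Thorup, M.: Time-space trade-offs for predecessor search.
In: STOC (2006). arXiv:cs/0603043

\bibitem{PRSUV16}
Pezoa, F., Reutter, J.L., Su\'arez, F., Ugarte, M., Vrgo\v{c}, D.: Foundations
of JSON Schema. In: WWW (2016)

\bibitem{SV02}
Segoufin, L., Vianu, V.: Validating streaming XML documents. In: PODS (2002)

\end{thebibliography}

\end{document}
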